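\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{The threshold for structure in sum-free subsets of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu(m)$ be the largest density of a sum-free set in a finite abelian group
of exponent $m$, and put $\tau(m)=\mu(m)\lfloor m/2\rfloor/m$. We show that
every sum-free set of density at least $\tau(m)+\varepsilon$ is covered by
$O(\varepsilon^{-17})$ inverse images of middle thirds of cyclic groups, and
that $\tau(m)$ is best possible for every $m$. At density exactly $\tau(m)$ a
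bounded number of such sets still suffices for groups of type I and II, but not
for groups of type III.
\end{abstract}

\section{Introduction and statements of results}\label{sintro}

We write $G$ for a finite abelian group of order $n$ and exponent $m\ge2$, and
$\alpha(X)=|X|/n$ for the density of a set $X\subset G$. A set $A\subset G$ is
\emph{sum-free} when $A+A$ is disjoint from $A$. Balasubramanian and
Prakash~\cite{BP} asked for the structure of all ``large'' sum-free sets. Our
subject is the following quantitative form of their problem.

\begin{Q}\label{main}
What is the least density which forces a sum-free subset of $G$ to be built out
of cyclic quotients of $G$?
\end{Q}

We first recall how dense a sum-free set can be, and then say what we mean by
``built out of cyclic quotients''.

\begin{defi}
The group $G$, and likewise the integer $m$, is of \emph{type $I(p)$} when $p$
is the smallest prime factor of $m$ congruent to $2$ modulo $3$, and of
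\emph{type $I$} when there is such a prime. In the remaining cases it is of
\emph{type $II$} if $3\mid m$ and of \emph{type $III$} if $3\nmid m$.
\end{defi}

\begin{thm}[Diananda and Yap~\cite{DY}, Green and Ruzsa~\cite{GR}]\label{mug}
The largest density of a sum-free subset of $G$ is a number $\mu(m)$ depending
only on $m$. It equals $\frac13+\frac1{3p}$ for type $I(p)$, $\frac13$ for type
$II$, and $\frac13-\frac1{3m}$ for type $III$.
\end{thm}

By a \emph{character} we mean a homomorphism $\gamma:G\to\R/\Z$. The set
$\gamma^{-1}\big((\frac13,\frac23]\big)$ is sum-free and is an inverse image of
a subset of a cyclic group. We call it a \emph{middle third}. It is shown
in~\cite{BP} that in a non-cyclic group of type $III$ even a largest sum-free
set need not come from a single cyclic quotient. So one has to allow several
quotients.

\begin{defi}
For $A\subset G\setminus\{0\}$, let $\kappa(A)$ be the least number of middle
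thirds whose union contains $A$.
\end{defi}

If $\kappa(A)\le R$, then $A$ avoids a subgroup of index at most $m^R$, and the
Cayley graph generated by $A$ can be coloured with $3^R$ colours. For fixed
$m$, boundedness of $\kappa(A)$ is equivalent to $A$ avoiding a subgroup of
bounded index (see Lemma~\ref{cover}). It is therefore also equivalent to $A$
being covered by boundedly many inverse images of arbitrary sum-free subsets of
cyclic quotients. We read Question~\ref{main} as asking which densities force
$\kappa(A)$ to be bounded.

For $m=2$ the answer is $\frac14$, by work of Geelen and Nelson~\cite{GN}, and
Tidor~\cite{Ti} showed that $\kappa(A)\le2$ above this density. For some other
groups there are explicit descriptions of the densest sum-free sets. These are
due to Lev~\cite{Lev} for $m=3$ and density above $\frac5{27}$, to Reiher and
Zotova~\cite{RZ} for prime $m\equiv2\pmod 3$, and to Candela,
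Gonz\'alez-S\'anchez and Grynkiewicz~\cite{CGG} for groups of large prime order
and density at least $0.313$. For general groups, Hamidoune and
Plagne~\cite{HP} treat densities down to $\frac13$, and the results
of~\cite{GR,BP} for type $III$ require the density to be within $2^{-23}$ of
$\mu(m)$. The weaker conclusion of bounded chromatic number has also been
studied. O'Rourke~\cite{OR} obtained it for regular triangle-free graphs of
density at least $\frac14+\varepsilon$. Liu, Wu, Yang and Zhang~\cite{LWYZ}
introduced chromatic thresholds of linear equations modulo a prime, and their
results show that the threshold of $x+y=z$ is positive.

We answer Question~\ref{main} for every exponent. Put
\[
\nu(m)=\frac{\lfloor m/2\rfloor}{m},\qquad \tau(m)=\mu(m)\,\nu(m).
\]
Thus $\tau(m)=\frac14$ for even $m$, while $\tau(3)=\frac19$,
$\tau(5)=\frac4{25}$ and $\tau(7)=\frac6{49}$. In all cases $\tau(m)$ is at most
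half of the maximum density.

\begin{thm}\label{threshold}
Let $m\ge2$ and $0<\varepsilon<1$.
\begin{enumerate}
\item Every sum-free set $A$ in a group of exponent $m$ with
$\alpha(A)\ge\tau(m)+\varepsilon$ satisfies $\kappa(A)\le C\varepsilon^{-17}$,
where $C$ is an absolute constant.
\item For every $K$ there is a group of exponent $m$ containing a sum-free set
of density at least $\tau(m)-\varepsilon$ which meets every subgroup of index
at most $K$.
\end{enumerate}
\end{thm}

What happens at the threshold itself depends on the type of the group.

\begin{thm}\label{exact}
\begin{enumerate}
\item Let $m$ be of type $I$ or $II$. There is a constant $C(m)$ such that
every sum-free set $A$ in a group of exponent $m$ with $\alpha(A)\ge\tau(m)$
satisfies $\kappa(A)\le C(m)$.
\item Let $m$ be of type $III$. There is a constant $c(m)>0$ such that, for all
sufficiently small $\varepsilon>0$, some group of exponent $m$ contains a
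sum-free set $A$ with $\alpha(A)\ge\tau(m)+\varepsilon$ and
$\kappa(A)\ge c(m)\log(1/\varepsilon)$.
\end{enumerate}
\end{thm}

The second part is a consequence of the exceptional largest sum-free sets
described in~\cite{BP}. For type $I$ we also obtain a bound which does not
involve the exponent.

\begin{thm}\label{uniform}
If $G$ is of type $I(p)$ and $A\subset G$ is sum-free with
$\alpha(A)\ge\mu(m)/2$, then $\kappa(A)$ is bounded in terms of $p$ alone.
\end{thm}

\begin{cor}\label{absolute}
There is an absolute constant $C$ such that every sum-free set of density at
least $\frac14$ in a finite abelian group is covered by $C$ middle thirds. In
groups of odd order, density at least $\frac15$ suffices. Neither $\frac14$ nor
$\frac15$ can be lowered.
\end{cor}

The first part of Theorem~\ref{threshold} comes from a statement valid at all
densities.

\begin{thm}\label{decomp}
Let $A\subset G$ be sum-free and let $0<\varepsilon<1$. Then $A=A'\cup D$, where
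$\kappa(A')\le C\varepsilon^{-17}$ with $C$ absolute, and $D$ is disjoint from
$I-I$ for some $I\subset G$ with
\[
\alpha(I)\ge\frac{\alpha(A)}{\mu(m)}-\varepsilon .
\]
\end{thm}

The trivial choice $I=A$ has density $\alpha(A)$. By
Theorem~\ref{threshold}(2), the gain of a factor $1/\mu(m)$ cannot be increased.

We use the following notation.

\begin{defi}
Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the
nearest integer. For $f:G\to\R$ put
$\widehat f(\gamma)=\E_x f(x)e(-\gamma(x))$ and
\[
T(f)=\E_{x,y}f(x)f(y)f(x+y)=\sum_\gamma\widehat f(\gamma)^2\,\overline{\widehat f(\gamma)} .
\]
We abbreviate $\widehat{1_X}$ to $\widehat X$. The set
$\Gamma_\theta(X)=\{\gamma:|\widehat X(\gamma)|\ge\theta\}$ has at most
$\theta^{-2}$ elements, by Parseval's identity. For a set $\Gamma$ of
characters, $B(\Gamma,\delta)$ is the Bohr set
$\{x:\|\gamma(x)\|<\delta\text{ for all }\gamma\in\Gamma\}$. If $X$ lies in a
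coset of a subgroup $H$, we put $\alpha_H(X)=|X|/|H|$. When $m$ is understood we
write $\mu,\nu,\tau$. Note that $\frac27\le\mu\le\frac12$ and
$\frac13\le\nu\le\frac12$.
\end{defi}

\section{An outline of the paper}

Section~\ref{sexam} contains the examples. We take a largest sum-free subset of
$\Z/m\Z$, place over each of its points a set of density nearly $\nu$, and place
over $0$ a very sparse set which meets all subgroups of small index.

Section~\ref{sall} proves Theorems~\ref{decomp} and~\ref{threshold}(1). The
local density of $A$ along a suitable Bohr set is an almost sum-free function,
so somewhere it is at least about $\alpha(A)/\mu$. On the other hand, a single
element of $A$ in a smaller Bohr set keeps this local density below about $\nu$.

At the threshold this argument shows only that $A$ is close to a set of relative
density $\nu$ inside a largest sum-free set $S$. In Section~\ref{sstab} we prove
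the stability statement needed for this. We also show that for types $I$ and
$II$ every element outside $S$ lies in $S+S$ or in $S-S$, a property which fails
for type $III$. It remains to compare the part of $A$ outside $S$ with the
deficiency of $A$ inside $S$. Both may be arbitrarily small, so the comparison
has to hold at every scale. We carry it out in Section~\ref{sexact} by means of
Chang's theorem, and in Section~\ref{sunif} by means of almost periods.

\section{Sum-free sets meeting all subgroups of small index}\label{sexam}

The construction uses Hamming balls and niveau sets, in the manner of
K\v r\'\i\v z~\cite{Kr} and Ruzsa~\cite{Ru}. For $m=2$ it is essentially that
of~\cite{GN}. Hamming balls are also used in~\cite{LWYZ}.

Fix $r\ge1$, let $N>3r$, and put $H=(\Z/m\Z)^N$ and $h=\lfloor m/2\rfloor$. Let
$D\subset H$ consist of the vectors having at most $r$ coordinates different
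from $h$. Put
\[
Z(x)=\sum_{i=1}^Ne(x_i/m),\qquad
\Sigma=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\pi h/m\}.
\]
Let $I$ be the set of $x\in H$ for which the closed disc of radius $2r$ about
$Z(x)$ lies in $\Sigma$. Finally, let $J$ be the subgroup of vectors whose first
$r+1$ coordinates vanish.

\begin{lem}\label{niveau}
\begin{enumerate}
\item The set $D$ is sum-free, is disjoint from $J$, and meets every subgroup of
$H$ of index at most $2^r$.
\item We have $I=-I$ and $(I-I)\cap D=\emptyset$.
\item As $N\to\infty$, both $|I|/|H|$ and $|I\cap J|/|J|$ tend to $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any three elements of $D$ have a coordinate in which all are equal to $h$,
and $h+h\ne h$. So $D$ is sum-free. An element of $J$ has at least $r+1$
coordinates different from $h$. Let $L$ have index at most $2^r$. Adjoining to
$L$ a standard basis vector outside it at least doubles its order, so $H/L$ is
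generated by at most $r$ basis vectors. Adding a suitable combination of these
to $(h,\dots,h)$ gives an element of $L\cap D$.

(2) We have $Z(-x)=\overline{Z(x)}$, so $I=-I$. If $d\in D$, then
$|Z(x+d)-e(h/m)Z(x)|\le2r$. Hence $x\in I$ implies $Z(x+d)\in e(h/m)\Sigma$.
This sector is disjoint from $\Sigma$ because $h\le m/2$, so $x+d\notin I$.

(3) By the central limit theorem, $Z(x)/\sqrt N$ converges in distribution to a
rotation invariant complex Gaussian if $m\ge3$, and to a centred real Gaussian
if $m=2$. In both cases the limit gives mass $h/m$ to $\Sigma$ and no mass to
its boundary. Neither the margin $2r$ nor fixing $r+1$ coordinates affects the
limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(2)]
Choose $r$ with $2^r\ge K$, and a sum-free set $\Omega\subset\Z/m\Z$ of density
$\mu$. In $G=\Z/m\Z\times H$ put
\begin{equation}\label{example}
A=(\Omega\times I)\cup(\{0\}\times D).
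\end{equation}
Consider a solution of $x+y=z$ in $A$. Since $\Omega$ is sum-free, either all
three first coordinates vanish or exactly one does. The former is impossible as
$D$ is sum-free. The latter is impossible as $D$ is disjoint from $I-I=I+I$. So
$A$ is sum-free. Its density tends to $\mu\nu$ as $N\to\infty$. A subgroup of
$G$ of index at most $2^r$ meets $\{0\}\times H$ in a subgroup of index at most
$2^r$, and hence meets $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(2)]
Write $m=6k+1$, take $\Omega=\{2k+1,\dots,4k\}$ in~\eqref{example}, and put
\[
A^*=\big(A\setminus(\{4k\}\times J)\big)\cup(\{2k\}\times J).
\]
The only solutions of $x+y=z$ in $\{0,2k\}\cup\Omega$ which involve $2k$ are
$2k+2k=4k$ and $0+2k=2k$, up to the order of the summands. The first does not
lift to $A^*$ because $J+J=J$. The second does not lift because $J-J=J$ is
disjoint from $D$. So $A^*$ is sum-free. As $N\to\infty$ its density tends to
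$\tau+(1-\nu)m^{-r-2}$, so for large $N$ it is at least
$\tau+\frac13m^{-r-2}$. It still meets every subgroup of index at most $2^r$,
whence $m^{\kappa(A^*)}>2^r$. Now take the largest $r$ with
$\frac13m^{-r-2}\ge\varepsilon$.
\end{proof}

\section{Sum-free sets of arbitrary density}\label{sall}

\begin{lem}\label{cover}
If $0<\delta\le\frac12$ and $A$ is disjoint from $B(\Gamma,\delta)$, then
$\kappa(A)\le|\Gamma|\,(1+\log_2(1/\delta))$. In particular, if $A$ avoids a
subgroup of index $K$, then $\kappa(A)\le K(1+\log_2m)$.
\end{lem}

\begin{proof}
Let $\|t\|\ge\delta$, and let $j\ge0$ be least with $2^j\|t\|\ge\frac13$. Then
$2^j\|t\|<\frac23$. So either $2^jt\in(\frac13,\frac23]$ modulo $1$, or
$2^j\|t\|=\frac13$ and $2^{j+1}t=\frac23$ modulo $1$. Hence the middle thirds of
the characters $2^j\gamma$, with $\gamma\in\Gamma$ and
$0\le j\le\log_2(1/\delta)$, cover $A$. For the last statement take for $\Gamma$
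the characters vanishing on the subgroup, and $\delta=1/m$.
\end{proof}

\begin{lem}\label{cycle}
If $d\ne0$ and $X\cap(X+d)=\emptyset$, then $X$ has density at most $\nu$ in
every coset of every subgroup containing $d$.
\end{lem}

\begin{proof}
Let $d$ have order $q$. A coset of $\langle d\rangle$ contains at most
$\lfloor q/2\rfloor$ elements of $X$, and $\lfloor q/2\rfloor/q\le\nu(m)$ for
every $q\mid m$.
\end{proof}

\begin{lem}\label{super}
Every $f:G\to[0,1]$ satisfies $\E f\le\mu+2^{20}T(f)^{1/5}$.
\end{lem}

\begin{proof}
For indicator functions this is \cite[Proposition 2.2]{GR}. In general, form a
random subset of $G\times(\Z/m\Z)^s$ by including each $(x,y)$ independently
with probability $f(x)$. As $s\to\infty$, its density and its value of $T$
converge in probability to $\E f$ and $T(f)$. The larger group still has
exponent $m$, so the result for sets applies.
\end{proof}

The next proof combines the Fourier argument of Bogolyubov and F{\o}lner with
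two standard devices: the choice of a regular radius, and a random tiling.

\begin{proof}[Proof of Theorem~\ref{decomp}]
Write $\alpha=\alpha(A)$. We may assume $\alpha\ge\varepsilon/4$, since
otherwise $A'=I=\emptyset$ will do. Let $\theta=c\varepsilon^8$, with $c$ a small
absolute constant. Put $\Gamma=\Gamma_\theta(A)$ and $r=|\Gamma|$, so that
$1\le r\le\theta^{-2}$.

Splitting $(-2\theta,2\theta)$ into four intervals of length $\theta$ shows that
$|B(\Gamma,2\theta)|\le4^r|B(\Gamma,\theta)|$. Let $s=\lceil3r/\theta\rceil$ and
$\delta=\theta/s\ge\theta^4/4$. Since $4^{r/s}\le1+\theta$, one of the radii
$\rho=\theta+j\delta$, $0\le j<s$, satisfies
$|B(\Gamma,\rho+\delta)|\le(1+\theta)|B(\Gamma,\rho)|$. With $B_1=B(\Gamma,\rho)$
and $B=B(\Gamma,\delta)$ we obtain
\begin{equation}\label{regular}
|B_1+B|\le(1+\theta)|B_1| .
\end{equation}
Put $D=A\cap B$ and $A'=A\setminus B$. Lemma~\ref{cover} gives
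$\kappa(A')=O(\varepsilon^{-17})$.

Let $g(x)=|A\cap(x+B_1)|/|B_1|$. Then $\widehat g=\beta\widehat A$, where
$\beta(\gamma)=\E_{y\in B_1}e(\gamma(y))$ lies in $[-1,1]$, and
$1-\beta(\gamma)\le4\pi\theta$ for $\gamma\in\Gamma$. Since $T(1_A)=0$,
\[
T(g)\le\sum_\gamma|\widehat A(\gamma)|^3\,|1-\beta(\gamma)^3|
\le12\pi\theta+2\theta\le40\theta .
\]
Let $M=g(x_0)$ be the maximum of $g$, so $M\ge\alpha\ge\varepsilon/4$.
Lemma~\ref{super} applied to $g/M$ gives
\[
\frac\alpha M\le\mu+2^{20}\big(2560\,\theta\varepsilon^{-3}\big)^{1/5}
\le\mu\Big(1+\frac\varepsilon2\Big)
\]
if $c$ is small enough.

Put $A_1=(A-x_0)\cap B_1$, and order the elements of $G$ uniformly at random.
For $z\in G$ let $y(z)$ be the first $y$ such that $z\in y+B_1+B$, and let
\[
I=\{z\in G: z\in y(z)+A_1\}.
\]
By~\eqref{regular}, each $z$ lies in $I$ with probability
\[
\frac{|A_1|}{|B_1+B|}\ge\frac M{1+\theta}\ge\frac\alpha\mu-\varepsilon .
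\]
Fix an ordering for which $\alpha(I)$ is at least this large. Suppose that
$z,z'\in I$ and $z-z'\in B$. Then $z'\in y(z)+B_1+B$, so $y(z')$ does not come
after $y(z)$. By symmetry $y(z)=y(z')$. Hence $z-z'\in A-A$, and this set is
disjoint from $A$. Therefore $(I-I)\cap D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(1)]
The set $I$ of Theorem~\ref{decomp} has density at least
$\nu+\varepsilon/\mu-\varepsilon>\nu$. By Lemma~\ref{cycle}, $D$ is empty.
\end{proof}

\section{Nearly largest sum-free sets in groups of type I and II}\label{sstab}

We shall quote the following four results.
\begin{enumerate}
\item[(K)] (Kneser; see \cite{TV}.) If $X,Y\subset G$ are non-empty and $K$ is
the stabiliser of $X+Y$, then $|X+Y|\ge|X|+|Y|-|K|$.
\item[(R)] (Green~\cite{Gr}.) For every $\xi>0$ there is $\delta>0$, independent
of $G$, such that any $F\subset G$ with $T(1_F)\le\delta$ can be made sum-free by
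deleting at most $\xi n$ elements.
\item[(I)] (\cite[Lemma 5.6]{GR}.) If $G$ is of type $I(p)$, $p=3k+2$, then a
sum-free set of density greater than $\frac13+\frac1{3(p+1)}$ lies in
$\chi^{-1}\{k+1,\dots,2k+1\}$ for some homomorphism $\chi:G\to\Z/p\Z$.
\item[(II)] (Hamidoune and Plagne~\cite{HP}.) If $n$ is odd, then a sum-free set
of density at least $\frac13$ lies in the inverse image of a sum-free subset of
a cyclic quotient of $G$.
\end{enumerate}
We also use the fact that if subsets $X,Y$ of two cosets of a subgroup $K$
satisfy $\alpha_K(X)+\alpha_K(Y)>1$, then $X+Y$ and $X-Y$ are full cosets of $K$.
We call this the \emph{pigeonhole fact}.

\begin{lem}\label{complete}
Let $S$ be a largest sum-free set in a group $G$ of type $I$ or $II$. Then
$S=\chi^{-1}(\Omega)$, where $\chi:G\to\Z/q\Z$ is a surjective homomorphism,
$\Omega$ has trivial stabiliser, and
\[
\Z/q\Z=\Omega\cup(\Omega+\Omega)\cup(\Omega-\Omega).
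\]
For type $I(p)$ one may take $q=p$, and then $\Z/p\Z=\Omega\cup(\Omega-\Omega)$.
\end{lem}

\begin{proof}
For type $I(p)$ this follows from (I), since $\Omega-\Omega=\{-k,\dots,k\}$.

For type $II$, (II) gives $\chi$ and $\Omega$, and we may pass to the quotient
by the stabiliser of $\Omega$. Then $q$ is odd and $\Omega$ is a largest
sum-free subset of $\Z/q\Z$, of size $q/3$. If a subgroup $K$ stabilises
$\Omega-\Omega$, then $\Omega+K$ is sum-free, so $\Omega+K=\Omega$ and $K$ is
trivial. By (K), $|\Omega-\Omega|\ge2q/3-1$.

Suppose that $z$ lies in none of the three sets. Then $z\ne0$, and
$\Omega\cup\{z\}$ is the complement of $\Omega-\Omega$. It is therefore
symmetric, and $-z\in\Omega$. The set $\Omega\cup\{z\}$ is too large to be
sum-free, and the only possible obstruction is $2z\in\Omega$. By symmetry
$-2z\in\Omega\cup\{z\}$. But $-2z=(-z)+(-z)$ lies in $\Omega+\Omega$, which is
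disjoint from $\Omega\cup\{z\}$.
\end{proof}

\begin{lem}\label{project}
Let $F\subset G$ be sum-free and let $\theta>0$. There is a subgroup $V$ of index
at most $m^{\theta^{-2}}$ such that $f(x)=\alpha_V(F\cap(x+V))$ satisfies
$T(f)\le\theta$.
\end{lem}

\begin{proof}
Let $V$ be the common kernel of the characters in $\Gamma_\theta(F)$. Then
$\widehat f(\gamma)$ equals $\widehat F(\gamma)$ if $\gamma$ vanishes on $V$, and
is zero otherwise. Since $T(1_F)=0$, we get
$T(f)\le\sum_{\gamma\notin\Gamma_\theta(F)}|\widehat F(\gamma)|^3\le\theta$.
\end{proof}

\begin{prop}\label{typeII}
Let $m$ be of type $II$ and $0<\xi<1/(100m)$. There is $\delta>0$, depending only
on $\xi$ and $m$, such that for every sum-free $F\subset G$ with
$\alpha(F)\ge\frac13-\delta$ there is a largest sum-free set $S$ with
$\alpha(S\setminus F)\le30\xi$.
\end{prop}

\begin{proof}
Take $V$ and $f$ from Lemma~\ref{project}, with $\theta$ so small in terms of
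$\xi$ that Lemma~\ref{super} gives
$\alpha(\{f\ge\xi/10\})\le\frac13+\frac\xi{10}$. Choose $\delta\le\xi/10$ with
$\delta\, m^{\theta^{-2}}<\frac16$. Put $F_t=\{x:f(x)>t\}$. We have
$\E(1-f)1_{\{f\ge\xi/10\}}\le3\xi/10$, and also
$\E f\le\frac\xi{10}+\frac12\alpha(F_{1/2})+\frac12(\frac13+\frac\xi{10})$.
Hence
\begin{equation}\label{half}
\alpha(F_{1/2}\setminus F)\le\xi,\qquad \alpha(F_{1/2})\ge\tfrac13-\xi .
\end{equation}

Let $0<t\le\frac12$ with $F_{1-t}\neq\emptyset$, and let $K_t\supset V$ be the
stabiliser of $F_t+F_{1-t}$. By the pigeonhole fact this sumset lies in $F+F$. So
it is disjoint from $F$, and hence from $F+K_t$. Thus (K) gives
\begin{equation}\label{kn}
\alpha(F+K_t)\le1-\alpha(F_t)-\alpha(F_{1-t})+\alpha(K_t).
\end{equation}
The same disjointness shows that $S_t=F_{1-t}+K_t$ is sum-free. The number
$\frac13-\alpha(S_t)$ is a non-negative integer multiple of $\alpha(K_t)/3$.
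Together with~\eqref{half} this gives the following.
\begin{quote}
$(*)$ If $\alpha(F_{1-t})\ge\frac13-\lambda$ and $\alpha(K_t)>3\lambda$, then
$S_t$ is a largest sum-free set and $\alpha(S_t\setminus F)\le\lambda+\xi$.
\end{quote}

By $(*)$ with $t=\frac12$ and $\lambda=\xi$, we may assume
$\alpha(K_{1/2})\le3\xi$. Then~\eqref{kn} gives $\alpha(F+V)\le\frac13+5\xi$. Now
\[
\int_0^{1/2}\big(\alpha(F_t)+\alpha(F_{1-t})\big)\,dt=\alpha(F),
\]
so $\alpha(F_t)+\alpha(F_{1-t})\ge\frac23-2\delta$ for some $t\in(0,\frac12)$.
The left side is a multiple of $\alpha(V)>6\delta$, so it is in fact at least
$\frac23$. As $F_t\subset F+V$, we get $\alpha(F_{1-t})\ge\frac13-5\xi$. By $(*)$
we may assume that $K=K_t$ has density at most $15\xi$. Its index $N$ then
satisfies $N>6m$ and $\delta N<\frac16$.

By~\eqref{kn}, $F$ meets at most $N/3+1$ cosets of $K$. It meets at least
$N/3-\delta N$ of them, and hence at least $N/3$. For each such coset $c$ put
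$w(c)=1-\alpha_K(F\cap c)$, so that $\sum_c w(c)\le1+\delta N$. Let $S$ be the
union of the $\lfloor N/3\rfloor$ cosets with smallest $w$. For distinct cosets
$c,c'$ in $S$ we have $w(c)+w(c')<1$. Indeed, this sum is at most $\delta N$ if
no coset was discarded, and at most $\frac23(1+\delta N)$ otherwise. By the
pigeonhole fact, $c+c'$ and $c-c'$ are disjoint from $F$. Also $F$ has density
above $\frac12$ in some coset, so $K\subset F-F$ and $K$ is disjoint from $F$. It
follows that $S$ is sum-free.

If $3\nmid N$, then $G/K$ is of type $III$ and of exponent at most $m$, and it
has a sum-free set of density $\frac13-\frac1{3N}$. As $N>m$, this contradicts
Theorem~\ref{mug}. So $S$ has density $\frac13$, and
$\alpha(S\setminus F)\le(1+\delta N)/N\le30\xi$.
\end{proof}

\begin{prop}\label{stab}
Let $G$ be of type $I$ or $II$, and let $\xi>0$. There is $\delta>0$ such that
for every $f:G\to[0,1]$ with $\E f\ge\mu$ and $T(f)\le\delta$ there is a largest
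sum-free set $S$ with $\E|f-1_S|\le\xi$. The number $\delta$ depends only on $\xi$
and $p$ for type $I(p)$, and only on $\xi$ and $m$ for type $II$.
\end{prop}

\begin{proof}
Let $0<\lambda\le\xi/8$ be small. The set $\{f\ge\lambda\}$ has density at least
$\mu-\lambda$, and its indicator function has $T\le\delta\lambda^{-3}$. If
$\delta$ is small, then by (R) we can delete a set of density at most $\lambda$
from it to get a sum-free set $F$ with $\alpha(F)\ge\mu-2\lambda$. If $\lambda$
is small, then (I) or Proposition~\ref{typeII} gives a largest sum-free set $S$
with $\alpha(F\setminus S)\le\xi/4$. (For type $II$, note that
$|F\setminus S|\le|S\setminus F|$.) Since $\E f\ge\alpha(S)$,
\[
\E|f-1_S|\le2\,\E f1_{G\setminus S}\le2(2\lambda+\xi/4)\le\xi .\qedhere
\]
\end{proof}

\section{Sum-free sets at the threshold}\label{sexact}

We need Chang's theorem (\cite{Ch}; see also \cite{TV}). It states that if $E$
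has density $\beta>0$ in a finite abelian group, then the characters with
$|\widehat E(\gamma)|\ge\rho\beta$ lie in a subgroup generated by
$O(\rho^{-2}\log(2/\beta))$ characters. The point of the next lemma is that its
conclusion does not depend on $\sigma$.

\begin{lem}\label{key}
For every $m\ge2$ there are $\sigma_0>0$ and $R$ with the following property.
Let $H$ be a finite abelian group of exponent dividing $m$, and let
$0<\sigma\le\sigma_0$. Suppose that $I,J,E\subset H$ satisfy $0\notin I+J+E$ and
\[
\nu-\sigma\le\alpha_H(I),\,\alpha_H(J)\le\nu,\qquad \alpha_H(E)\ge\sigma/m,
\]
where $\nu=\nu(m)$. Then $I-I$ contains a subgroup of $H$ of index at most $m^R$.
\end{lem}

\begin{proof}
Take $\sigma_0=\min(2^{-18},1/(2m))$, so that the densities of $I$ and $J$ lie in
$[\frac14,\frac12]$. Fourier transforms are taken in $H$. Put
$\phi=\widehat E/\alpha_H(E)$. The hypothesis gives
$\sum_\gamma\widehat I(\gamma)\widehat J(\gamma)\phi(\gamma)=0$, so
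\[
\sum_{\gamma\ne0}|\widehat I(\gamma)\widehat J(\gamma)\phi(\gamma)|\ge\frac1{16}.
\]
Let $\Lambda=\{\gamma\ne0:|\phi(\gamma)|\ge\frac1{16}\}$. By the Cauchy--Schwarz
inequality, the characters outside $\Lambda$ contribute at most $\frac1{32}$ to
this sum. A second application, with $|\phi|\le1$, gives
\begin{equation}\label{mass}
\sum_{\gamma\in\Lambda}|\widehat I(\gamma)|^2\ge2^{-9}.
\end{equation}
By Chang's theorem, $\Lambda$ lies in a group generated by $O(\log(1/\sigma))$
characters. Hence the map $d\mapsto(\gamma(d))_{\gamma\in\Lambda}$ takes at most
$\sigma^{-L}$ values, where $L$ depends only on $m$.

Let $d\notin I-I$, and let $u(x)$ be the density of $I$ in $x+\langle d\rangle$.
By Lemma~\ref{cycle}, $0\le u\le\nu$. Therefore
\begin{equation}\label{small}
\sum_{\gamma\ne0,\ \gamma(d)=0}|\widehat I(\gamma)|^2
=\operatorname{Var}u\le\E(\nu-u)^2\le\E(\nu-u)\le\sigma .
\end{equation}

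Fix an integer $R>2L$, and choose $\gamma_1,\dots,\gamma_R\in\Lambda$
independently, with probabilities proportional to $|\widehat I(\gamma)|^2$.
By~\eqref{mass} and~\eqref{small}, the probability that all of them vanish at a
given $d\notin I-I$ is at most $(2^9\sigma)^R\le\sigma^{R/2}$. This event depends
only on $(\gamma(d))_{\gamma\in\Lambda}$. So the probability that it occurs for
some $d\notin I-I$ is at most $\sigma^{R/2-L}<1$. For a suitable choice, the
common kernel of $\gamma_1,\dots,\gamma_R$ therefore lies in $I-I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(1)]
By Lemma~\ref{cover}, it suffices to find a subgroup disjoint from $A$ whose
index is bounded in terms of $m$. Put $\xi=\sigma_0/m$, and take $\delta$ from
Proposition~\ref{stab}. Apply Lemma~\ref{project} to $A$ with
$\theta=\delta/27$, obtaining $V$ and $g(x)=\alpha_V(A\cap(x+V))$. We may assume
that $A$ meets $V$. Then $g\le\nu$ by Lemma~\ref{cycle}. The function $f=g/\nu$
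has $\E f\ge\mu$ and $T(f)\le\delta$. So $\E|f-1_S|\le\xi$ for a largest sum-free
set $S$. Write $S=\chi^{-1}(\Omega)$ as in Lemma~\ref{complete}, and put
$H=\ker\chi$.

We claim that $V\subset H$. Suppose that $v\in V$ and $\chi(v)\ne0$. Since
$\Omega$ has trivial stabiliser, there is $i\in\Omega$ with
$i+\chi(v)\notin\Omega$. As $f(x+v)=f(x)$, these two cosets of $H$ together
contribute $1/q\ge1/m>\xi$ to $\E|f-1_S|$. This proves the claim.

For $i\in\Z/q\Z$ put $A_i=A\cap\chi^{-1}(i)$ and $a_i=\alpha_H(A_i)\le\nu$, and
let
\[
\sigma=\sum_{j\notin\Omega}a_j=q\,\E g1_{G\setminus S}\le m\xi=\sigma_0 .
\]
We have $\sigma>0$, because $A$ meets $H$. The hypothesis $\alpha(A)\ge\mu\nu$
says that $\sum_ia_i\ge|\Omega|\nu$, that is,
$\sum_{i\in\Omega}(\nu-a_i)\le\sigma$. Hence $a_i\ge\nu-\sigma$ for every
$i\in\Omega$.

Choose $j\notin\Omega$ with $a_j\ge\sigma/m$. By Lemma~\ref{complete} there are
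$i,i'\in\Omega$ with $j=i+i'$ or $j=i'-i$. Accordingly $A_i+A_{i'}-A_j$ or
$A_i-A_{i'}+A_j$ is a subset of $H$, and it does not contain $0$ since $A$ is
sum-free. Translating the three summands into $H$, by elements with sum zero, we
obtain sets $I,J,E$ as in Lemma~\ref{key}, with $I$ a translate of $A_i$. So
$A-A$ contains a subgroup of index at most $m^{R+1}$ in $G$. This subgroup is
disjoint from $A$.
\end{proof}

\section{Bounds independent of the exponent}\label{sunif}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Put $\xi=1/(500p^2)$, take $\delta\le1$ from Proposition~\ref{stab}, and let
$\theta=\delta/100$ and $\Gamma=\Gamma_\theta(A)$. By Lemma~\ref{cover} we may
assume that there is $d_0\in A\cap B(\Gamma,\theta)$. The set $F=A\cup(A+d_0)$
has density $2\alpha(A)\ge\mu$, and $\widehat F=w\widehat A$ with
$w(\gamma)=1+e(-\gamma(d_0))$. The quantity $|w^2\overline w-8|$ is at most
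$24\pi\theta$ on $\Gamma$ and at most $16$ everywhere. Comparing with
$8T(1_A)=0$ gives $T(1_F)\le24\pi\theta+16\theta\le\delta$. Hence
$\alpha(A\setminus S)\le\xi$ for a largest sum-free set $S=\chi^{-1}(\Omega)$,
where $\chi:G\to\Z/p\Z$.

Define $H$, $A_i$, $a_i$ and $\sigma=\sum_{j\notin\Omega}a_j$ as in the previous
proof. We may assume that $D=A\cap H$ is non-empty. Then $a_i\le\frac12$ for all
$i$, and as before
\[
0<\sigma\le\frac1{500p},\qquad a_i\ge\tfrac12-\sigma\quad(i\in\Omega).
\]
It suffices to find a character $\psi$ of $H$ with $\|\psi(d)\|\ge\frac14$ for
all $d\in D$. Indeed, after extending $\psi$ to $G$ and regarding $\chi$ as a
character, $A$ is then disjoint from $B(\{\chi,\psi\},\frac1{2p})$.

Choose $j\notin\Omega$ with $a_j\ge\sigma/p$. By Lemma~\ref{complete} there is
$i\in\Omega$ with $i+j\in\Omega$. Let $I\subset H$ be a translate of $A_i$, and
for $u\in H$ put
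\[
\Delta(u)=\alpha_H\big(I\,\triangle\,(I+u)\big),\qquad
P=\{u\in H:\Delta(u)\le4\sigma\}.
\]
The function $\Delta$ is even and subadditive. For $x\in A_j$, the set $A_i+x$
lies in $\chi^{-1}(i+j)\setminus A_{i+j}$ and omits at most $2\sigma|H|$ of its
elements. Hence $A_j-A_j\subset P$, and $\alpha_H(P)\ge\sigma/p$. In the same
way, for $d\in D$ each of $I+d$ and $I-d$ lies in $H\setminus I$ and omits at
most $2\sigma|H|$ of its elements. Hence $P$ contains $D+D$ and $D-D$.

Let $t=\lfloor1/(80\sigma)\rfloor$, and let $Q$ be the $t$-fold sumset $tP$. Then
$\Delta\le\frac1{20}$ on $Q$.

\medskip\noindent
{\bf Case 1}: $Q$ is a subgroup.\\
Fix $d\in D$. Then $d\notin Q$, since $\Delta(d)=2a_i>\frac1{20}$, whereas
$2d\in Q$ and $D\subset d+Q$. A character vanishing on $Q$ but not at $d$ is
therefore equal to $\frac12$ throughout $D$.

\medskip\noindent
{\bf Case 2}: $Q$ is not a subgroup.\\
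Since $0\in P=-P$, for each $l\le t$ there is $u_l\in lP\setminus(l-1)P$. The
sets $u_l+P$, for $l=2,5,8,\dots$ with $l<t$, are disjoint subsets of $Q$. So
\[
\alpha_H(Q)\ge\lfloor t/3\rfloor\,\frac\sigma p\ge\frac1{500p}.
\]
Taking Fourier transforms in $H$, we have for $u\in Q$
\[
\sum_{\gamma\ne0}|\widehat I(\gamma)|^2e(\gamma(u))
=a_i-\tfrac12\Delta(u)-a_i^2\ge\tfrac15 .
\]
We average over $u\in Q$ and apply the Cauchy--Schwarz inequality, using
$\sum_{\gamma\ne0}|\widehat I(\gamma)|^2\le\frac14$. This gives
\[
\frac15\le\max_{\gamma\ne0}|\widehat I(\gamma)|\cdot\frac12\,\alpha_H(Q)^{-1/2}.
\]
So some $\psi\ne0$ has $|\widehat I(\psi)|\ge1/(60\sqrt p)$. For $d\in D$, the
function $1-1_I-1_{I+d}$ is the indicator of a set of density at most $2\sigma$
in $H$. Therefore $|\widehat I(\psi)|\,|1+e(\psi(d))|\le2\sigma$. It follows that
$|1+e(\psi(d))|\le1$, and so $\|\psi(d)\|\ge\frac13$.
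\end{proof}

\begin{proof}[Proof of Corollary~\ref{absolute}]
Groups of even order are of type $I(2)$, and groups of odd order divisible by
$5$ are of type $I(5)$. For these, $\mu/2$ equals $\frac14$ and $\frac15$
respectively, and Theorem~\ref{uniform} applies. All other groups have
$\tau\le\frac2{11}$, and Theorem~\ref{threshold}(1) applies with
$\varepsilon=\frac1{55}$. The last assertion follows from
Theorem~\ref{threshold}(2), since $\tau(2)=\frac14$ and $\tau(5^s)\to\frac15$ as
$s\to\infty$.
\end{proof}

\section{Remarks}

Our theorems determine the range of densities in which sum-free sets are covered
by boundedly many middle thirds. They do not list the maximal sum-free sets in
that range, as~\cite{BP} does at the maximum density. The constants in
Theorems~\ref{exact}(1) and~\ref{uniform} come from the removal lemma and are
very large, whereas for $m=2$ and density above $\frac14$ two middle thirds
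suffice~\cite{Ti}.

The sharpness in Theorem~\ref{threshold}(2) refers to the class of all groups of
a given exponent. The examples have large rank, and we make no claim of
sharpness for individual groups.

For type $III$, Theorems~\ref{threshold} and~\ref{exact} place the largest value
of $\kappa(A)$ at density $\tau(m)+\varepsilon$ between $c(m)\log(1/\varepsilon)$
and $C\varepsilon^{-17}$. We have not closed this gap.

\begin{Q}
Let $m$ be of type $III$. Does every sum-free set $A$ of density at least
$\tau(m)+\varepsilon$ in a group of exponent $m$ satisfy
$\kappa(A)=O_m(\log(1/\varepsilon))$?
\end{Q}

\end{document}
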